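# Bijective and non-degenerate cohomology classes: a proof by a rank count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben David and Ginosar proved that, for an extension $1\to A\to G\to Q\to 1$ with $A$ abelian and $|A|=|Q|$, non-degenerate 2-cohomology classes on $G$ that are trivial on $A$ correspond, modulo inflation, to bijective 1-cohomology classes on $Q$ that annihilate the extension class. We give a short, self-contained proof. The cohomological part rests on one coboundary identity. Both directions of the non-degeneracy criterion follow from the rank of one linear map. The only theorem quoted is the linear independence of characters, and the proof works over every field.

## 1. The theorem

Let $k$ be a field; the case treated in [BG] is $k=\mathbb C$. Let
$$1\to A\to G\to Q\to 1$$
be an extension of finite groups with $A$ abelian and with class $[\beta]\in H^2(Q,A)$. All groups act trivially on $k^*$, and $Q$ acts on $\check A=\operatorname{Hom}(A,k^*)$ by the dual action. Put
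$$K_\beta=\{[\pi]\in H^1(Q,\check A):\ [\beta]\cup[\pi]=0\text{ in }H^3(Q,k^*)\},$$
and consider the inflation and restriction maps
$$H^2(Q,k^*)\xrightarrow{\ \operatorname{inf}\ }H^2(G,k^*)\xrightarrow{\ \operatorname{res}\ }H^2(A,k^*).$$

For $c\in Z^2(G,k^*)$, the twisted group algebra $k^cG$ has a basis of invertible elements $u_x$, $x\in G$, with $u_xu_y=c(x,y)u_{xy}$. The cocycle $c$ is *non-degenerate* if $k^cG$ is isomorphic to a full matrix algebra over $k$.

**Theorem.**

**(a)** *There is a group isomorphism $K_\beta\cong\ker(\operatorname{res})/\operatorname{im}(\operatorname{inf})$, induced by formula (4) below.*

**(b)** *Suppose that $|A|=|Q|=n$. Let $\pi\in Z^1(Q,\check A)$ and $c\in Z^2(G,k^*)$ be any cocycles representing elements that correspond under this isomorphism. Then the following are equivalent:*

- (i) *$\pi\colon Q\to\check A$ is bijective;*
- (ii) *$k^cG\cong M_n(k)$, that is, $c$ is non-degenerate;*
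- (iii) *$k^cG$ is simple.*

In (b) the two representatives are chosen independently of each other. So bijectivity depends only on the element of $K_\beta$, and non-degeneracy depends only on the coset of $\operatorname{im}(\operatorname{inf})$. The isomorphism therefore restricts to a one-to-one correspondence between the bijective classes $[\pi]$ with $[\beta]\cup[\pi]=0$ and the non-degenerate classes in $\ker(\operatorname{res})$ modulo $\operatorname{im}(\operatorname{inf})$. For $k=\mathbb C$ this is [BG, Theorem A].

## 2. Previous proofs, and what is new

Etingof and Gelaki [EG, §8] constructed non-degenerate classes from bijective 1-cocycles when the extension splits. The theorem over $\mathbb C$ is due to Ben David and Ginosar [BG]; it is restated, with the isomorphism (a), in [BGM, Theorem 1.3]. The existing arguments treat three parts separately.

**The isomorphism.** It follows from the Lyndon–Hochschild–Serre spectral sequence and the identification of $d_2$ with a cup product [HS, Theorem 4]. The associated seven-term exact sequence is constructed without spectral sequences in [DHW]. The explicit proof in [BG, §3] builds a map in each direction, checks independence of choices, and computes both composites. It quotes a normal form and six properties of one of the maps from a book of Karpilovsky.

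**Bijective implies non-degenerate.** The proof in [BG, §4] constructs two intertwiners between $\mathbb C^cG$ and the regular representation, evaluates a character sum, and applies a criterion of DeMeyer and Janusz. The shortest previous argument I know is the finite case of a result of Bieliavsky, Gayral, Neshveyev and Tuset [BGNT1, Proposition 2.1]. They verify by computation that certain unitary operators on $L^2(Q)$ form a projective representation, and then show that its commutant is scalar. One concludes with the criterion that an irreducible projective representation of degree $\sqrt{|G|}$ has a non-degenerate cocycle.

**Non-degenerate implies bijective.** Here [BG] computes the action of $Q$ on the primitive idempotents of $\mathbb CA$ and shows that simplicity forces this action to be transitive.

More recently, [BGNT2, Theorem 2.5] characterized non-degeneracy by the invertibility of a matrix, using intertwiners and Schur's lemma. That result requires two complementary subgroups on which the class is trivial, so it does not apply to $A$ when the extension is non-split.

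**What is new** is the proof, which simplifies these arguments as follows.

1. A single formula, $\operatorname{rank}\rho=|Q|\cdot|\pi(Q)|$, valid whether or not $\pi$ is bijective, replaces the proofs of both implications. It needs no semisimplicity, Schur's lemma, irreducibility criterion, character sums or idempotents.
2. The cocycle is written so that its second argument matters only modulo $A$. The representation $\rho$ is then just the cocycle identity, and the cup product appears directly in its standard form.
3. The two groups in (a) are exhibited as the same quotient of one group. No inverse map is constructed, and no separate lemmas on changes of representative are needed.

The ingredients have precedents. Formula (4) is a mirror image of the cocycle in [EG, BG]. The rescaling in Step 2 is a classical device going back to Mackey [M]; compare [BGNT2, §1]. Up to conventions, $\rho$ is the monomial representation used for bijective $\pi$ in [EG, BGNT1]. Its block structure is that of Werner's shift-and-multiply bases [W], and it also underlies the Plancherel computation in [BGNT1].

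Apart from basic definitions and linear algebra, we use only the following fact [L, Chapter VI, §4].

**Dedekind's lemma.** *Distinct homomorphisms $A\to k^*$ are linearly independent over $k$. In particular, $|\check A|\le|A|$.*

## 3. Proof

### Notation

Choose lifts $\bar g\in G$ of the elements $g\in Q$, with $\bar1=1$, and take $\beta$ to be given by $\bar g\bar h=\beta(g,h)\overline{gh}$. Write $a^g=\bar g^{-1}a\bar g$ for $a\in A$, and put $b(g,h)=\beta(g,h)^{gh}$. Each element of $G$ is uniquely of the form $\bar ga$, and
$$\bar ga\cdot\bar ha'=\overline{gh}\;b(g,h)\,a^h\,a'. \tag{1}$$

The action on $\check A$ is $(g\chi)(a)=\chi(a^g)$. Thus a function $\pi\colon Q\to\check A$, written $q\mapsto\pi_q$, is a 1-cocycle when
$$\pi_{hq}(a)=\pi_h(a)\,\pi_q(a^h). \tag{2}$$
It is a coboundary when $\pi_h(a)=\chi(a)/\chi(a^h)$ for some $\chi\in\check A$. The cup product is
$$(\beta\cup\pi)(g,h,q)=(gh\,\pi_q)\bigl(\beta(g,h)\bigr)=\pi_q\bigl(b(g,h)\bigr). \tag{3}$$

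For $k^*$-valued cochains, which need not be normalized,
$$\delta f(x,y)=\frac{f(x)f(y)}{f(xy)},\qquad \delta c(x,y,z)=\frac{c(y,z)\,c(x,yz)}{c(xy,z)\,c(x,y)}.$$
Replacing each $u_x$ by $f(x)u_x$ multiplies $c$ by $\delta f$. In particular, $k^cG$ depends up to isomorphism only on $[c]$.

For arbitrary functions $\pi\colon Q\to\check A$ and $\zeta\colon Q\times Q\to k^*$, define
$$c_{\pi,\zeta}(\bar ga,\ \bar ha')=\zeta(g,h)\,\pi_h(a). \tag{4}$$
Finally, let
$$P=\{(\pi,\zeta):\ \pi\in Z^1(Q,\check A),\ \ \delta\zeta=\beta\cup\pi\}.$$
This is a group under pointwise multiplication. By the definition of $K_\beta$, the map $(\pi,\zeta)\mapsto[\pi]$ is a homomorphism from $P$ onto $K_\beta$.

### Step 1. The cochain $c_{\pi,\zeta}$ is a cocycle if and only if $(\pi,\zeta)\in P$.

Take $x=\bar ga$, $y=\bar ha'$ and $z\in\bar qA$. By (1), (3) and (4),
$$
\begin{aligned}
\delta c_{\pi,\zeta}(x,y,z)
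&=\delta\zeta(g,h,q)\cdot\frac{\pi_q(a')\,\pi_{hq}(a)}{\pi_q\bigl(b(g,h)\,a^h\,a'\bigr)\,\pi_h(a)}\\[1mm]
&=\frac{\delta\zeta(g,h,q)}{(\beta\cup\pi)(g,h,q)}\cdot\frac{\pi_{hq}(a)}{\pi_h(a)\,\pi_q(a^h)}.
\end{aligned}
$$
The first factor does not depend on $a$, and the second equals $1$ at $a=1$. So the product is identically $1$ exactly when both factors are. By (2), this means $(\pi,\zeta)\in P$.

### Step 2. The classes $[c_{\pi,\zeta}]$ with $(\pi,\zeta)\in P$ are exactly the elements of $\ker(\operatorname{res})$.

If $(\pi,\zeta)\in P$, then $\pi_1=1$ by (2). Hence $c_{\pi,\zeta}$ is constant on $A\times A$, and a constant is a coboundary.

Conversely, let $[c]\in\ker(\operatorname{res})$. Rescale the elements $u_a\in k^cG$, $a\in A$, so that $u_au_{a'}=u_{aa'}$; in particular $u_1=1$. Keeping these and the $u_{\bar g}$, rescale the other basis elements so that $u_{\bar ga}=u_{\bar g}u_a$. Then $u_{xa}=u_xu_a$ for all $x\in G$ and $a\in A$. Define nonzero scalars $\pi_h(a)$ and $\zeta(g,h)$ by
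$$u_{\bar h}^{-1}u_au_{\bar h}=\pi_h(a)\,u_{a^h},\qquad u_{\bar g}u_{\bar h}=\zeta(g,h)\,u_{\bar g\bar h}. \tag{5}$$
Conjugation is multiplicative, so $\pi_h\in\check A$. Now
$$u_{\bar ga}\,u_{\bar ha'}=u_{\bar g}u_au_{\bar h}u_{a'}=\pi_h(a)\,u_{\bar g}u_{\bar h}u_{a^ha'}=\zeta(g,h)\,\pi_h(a)\,u_{\bar ga\bar ha'}.$$
Thus the cocycle of the rescaled basis is $c_{\pi,\zeta}$. Hence $[c]=[c_{\pi,\zeta}]$, and $(\pi,\zeta)\in P$ by Step 1.

### Step 3. For $(\pi,\zeta)\in P$, the class $[c_{\pi,\zeta}]$ is inflated if and only if $\pi$ is a coboundary.

Suppose that $\pi_h(a)=\chi(a)/\chi(a^h)$ with $\chi\in\check A$, and put $f(\bar ga)=\chi(a)$. By (1),
$$\delta f(\bar ga,\bar ha')=\pi_h(a)\big/\chi\bigl(b(g,h)\bigr).$$
So the cocycle $c_{\pi,\zeta}/\delta f$ depends only on $(g,h)$, which means that it is inflated.

Conversely, suppose that $c_{\pi,\zeta}=\delta f\cdot\operatorname{inf}\eta$ with $\eta\in Z^2(Q,k^*)$. After moving a constant from $f$ to $\eta$, we may assume $f(1)=1$. Since $\delta f=c_{\pi,\zeta/\eta}$, formula (4) gives
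$$\delta f(x,a)=\delta f(x,1)=1,\qquad \delta f(a,\bar h)=\delta f(1,\bar h)\,\pi_h(a)=\pi_h(a).$$
The first equation says that $f(xa)=f(x)f(a)$, so $\chi=f|_A$ lies in $\check A$. The second then reads
$$\pi_h(a)=\frac{f(a)f(\bar h)}{f(\bar h\,a^h)}=\frac{\chi(a)}{\chi(a^h)}.$$

**Proof of (a).** By Steps 1 and 2, $(\pi,\zeta)\mapsto[c_{\pi,\zeta}]$ induces a homomorphism from $P$ onto $\ker(\operatorname{res})/\operatorname{im}(\operatorname{inf})$. By Step 3, it has the same kernel as the surjection $P\to K_\beta$. Hence $[\pi]\mapsto[c_{\pi,\zeta}]\bmod\operatorname{im}(\operatorname{inf})$ is a well-defined isomorphism. $\square$

### Step 4. The rank formula.

*Let $(\pi,\zeta)\in P$ and $c=c_{\pi,\zeta}$. There is an algebra homomorphism $\rho\colon k^cG\to M_{|Q|}(k)$ whose rank as a linear map is*
$$\operatorname{rank}\rho=|Q|\cdot|\pi(Q)|. \tag{6}$$

By (4), $c(x,z)$ depends on $z$ only through its image $q\in Q$, so we may write it as $c(x,q)$. Let $G$ act on $Q=G/A$ by left multiplication. On the vector space with basis $(e_q)_{q\in Q}$, put
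$$\rho(u_x)\,e_q=c(x,q)\,e_{xq}.$$
The cocycle identity $c(y,q)\,c(x,yq)=c(x,y)\,c(xy,q)$ says exactly that $\rho(u_x)\rho(u_y)=\rho(u_xu_y)$.

For $r=\sum_{g,a}r_{g,a}\,u_{\bar ga}$, the entry of $\rho(r)$ in position $(gq,q)$ is
$$\zeta(g,q)\sum_{a\in A}\pi_q(a)\,r_{g,a}.$$
Every matrix position is $(gq,q)$ for exactly one pair $(g,q)$. So the linear map $\rho$ is a direct sum of $|Q|$ blocks, one for each $g$. Each block is the matrix $\bigl(\pi_q(a)\bigr)_{q\in Q,\,a\in A}$ with its rows multiplied by nonzero scalars. By Dedekind's lemma, its rank is the number $|\pi(Q)|$ of distinct characters among the $\pi_q$. This proves (6).

**Proof of (b).** Choose $\zeta$ with $(\pi,\zeta)\in P$. Since $\pi$ and $c$ represent corresponding elements, there is $\eta\in Z^2(Q,k^*)$ with
$$[c]=[c_{\pi,\zeta}]\cdot\operatorname{inf}[\eta]=[c_{\pi,\zeta\eta}].$$
Replacing $\zeta$ by $\zeta\eta$, we may therefore assume $c=c_{\pi,\zeta}$. Then $\rho$ is a homomorphism of rank $n\,|\pi(Q)|$ between two algebras of dimension $n^2$.

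(i)⇒(ii). If $\pi$ is bijective, the rank is $n^2$, so $\rho$ is an isomorphism.

(ii)⇒(iii). Matrix algebras are simple.

(iii)⇒(i). The kernel of $\rho$ is a proper ideal, hence zero. Thus $|\pi(Q)|=n$. Since $|Q|=n$ and $|\check A|\le n$, the map $\pi$ is bijective. $\square$

## 4. Remarks

These remarks are not needed for the proof.

**The correspondence is that of Ben David and Ginosar.** They attach to $\pi$ a cocycle
$$c'(a\bar g,a'\bar h)=\pi_{g^{-1}}(a')\,\zeta'(g,h),$$
where $\zeta'$ can be chosen with $\zeta'(1,g)=\zeta'(g,1)=1$. In its twisted group algebra, $u_au_{a'}=u_{aa'}$ and $u_au_{\bar h}=u_{a\bar h}$. By (2), also
$$u_{\bar h}u_{a^h}=\pi_{h^{-1}}(a^h)\,u_{a\bar h}=\pi_h(a)^{-1}u_{a\bar h}.$$
So (5), applied to $c'$, returns the same $\pi$, and the two isomorphisms agree.

**Groups of central type.** Take $k=\mathbb C$. If $\pi$ is bijective and $[\beta]\cup[\pi]=0$, then $\rho$ is an explicit isomorphism $\mathbb C^{c_{\pi,\zeta}}G\to M_n(\mathbb C)$. Thus $G$ is of central type, which is [BG, Corollary B].

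**Unequal orders.** Formula (6) does not require $|A|=|Q|$. It shows that $\rho$ is surjective exactly when $\pi$ is injective, and that $\rho$ is injective exactly when $|\pi(Q)|=|A|$. In particular, simplicity of $k^cG$ always forces $\pi$ to be surjective. This recovers the last theorem of [BG, §4].
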